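\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Wf}{\mathcal{W}_f}
\newcommand{\an}{\mathrm{An}}
\newcommand{\nfib}{\mathrm{NFib}}
\newcommand{\fib}{\mathrm{Fib}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cyl}{\mathrm{Cyl}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
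\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\title{Fibrant transfer without local presentability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guetta, Moser, Sarazola and Verdugo build a model structure on a locally presentable category out of generating cofibrations, fibrant objects, and weak equivalences between fibrant objects. We extend their theorem to arbitrary complete and cocomplete categories. Presentability and accessibility are replaced by one condition on the domains of the generating cofibrations. It holds when these are finite or compact, and it holds for every set of maps in a locally presentable category or in topological spaces. No smallness is asked of the codomains, or of the generating anodyne extensions. The remaining hypotheses are necessary as well as sufficient.
\end{abstract}

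\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In many of Quillen's model categories \cite{Quillen}, fibrations and weak equivalences have a usable description only between fibrant objects. It is therefore desirable to construct model structures from this partial information. Guetta--Moser--Sarazola--Verdugo \cite[Theorems 2.8 and 3.5]{GMSV} give such a construction, and use it to \emph{fibrantly transfer} model structures along right adjoints in cases where the classical transfer fails.

Their proof goes through Smith's theorem \cite{Beke}, so it needs a locally presentable category and an accessible class of weak equivalences. This excludes topological spaces, compactly generated spaces, and the categories of spectra built on them. The related results of Stanculescu \cite{Stanculescu}, Simpson \cite{Simpson} and Henry \cite{Henry} also rely on local presentability to produce fibrations over non-fibrant objects. The standard substitute is Hirschhorn's cellularity \cite[Definition 12.1.1]{Hirschhorn}, designed for localizing an existing model structure. It asks that cofibrations be effective monomorphisms, that the domains and codomains of the generating cofibrations be compact, and that the domains of the generating trivial cofibrations be small.

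We show that much less is needed. Given a set $\I$ of morphisms, call an object \emph{$\I$-tame} if its maps into relative $\I$-cell complexes can be computed from the cells by a set of natural operations (Definition~\ref{def:tame}). The domains of $\I$ are $\I$-tame if they are finite or compact relative to $\I$. In a locally presentable category, and in the usual categories of spaces and spectra, every object is $\I$-tame for every $\I$ (Section~\ref{sec:tame}). For an adjunction we obtain the following, stated in full as Theorem~\ref{thm:transfer}.

\begin{theoremA}\label{thm:A}
Let $\M$ be a cofibrantly generated model category with generating cofibrations $\I_\M$, let $\C$ be a complete and cocomplete category, and let $R\colon\C\to\M$ have a left adjoint $L$. Assume that the domains of $L\I_\M$ are $L\I_\M$-tame. Then the fibrantly-transferred model structure on $\C$ exists if and only if
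\begin{enumerate}[label=(\arabic*)]
\item whenever $Rf$ is a trivial fibration, $R$ sends a naive fibrant replacement of $f$ to a weak equivalence, and
\item every object $X$ with $RX$ fibrant has a path object.
\end{enumerate}
\end{theoremA}

This follows from our main result, Theorem~\ref{thm:main}, in which no adjunction appears.

\begin{theoremA}\label{thm:B}
Let $\C$ be a complete and cocomplete category and $\I$ a set of morphisms with $\I$-tame domains. Then \cite[Theorem 2.8]{GMSV} holds in $\C$ without its accessibility hypothesis, and with 2-out-of-3 in place of 2-out-of-6: the four remaining conditions are equivalent to the existence of the model structure. If $\C$ is locally presentable, this model structure is combinatorial.
\end{theoremA}

For locally presentable $\C$, the removal of the accessibility hypothesis can be extracted from Henry's work on saturation and two-sided model categories \cite[\S\S4--5]{Henry}. What is new is the passage to general categories.

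The difficulty is to factor a morphism with non-fibrant target as a trivial cofibration followed by a fibration. The arguments of Smith and Hirschhorn approximate a trivial cofibration from within by small ones, which our hypothesis gives no means of doing. We use quotients instead. We record the triviality of a cell complex by two partitions of the cells of a larger complex, and show that this record survives when cells with the same combinatorics are identified. There is then a terminal complex carrying such a record, and it provides the factorization. Two of the ingredients are borrowed: the description of terminal coalgebras by trees (see \cite{AP}), and the view of a factorization as a cofree cell complex, due to Garner \cite{Garner} and Athorne \cite{Athorne}.

In Section~\ref{sec:limits} we show that the theorem is false for arbitrary weak factorization systems, and we say what remains unsettled.

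\section{Model structures from fibrant data}\label{sec:main}

Throughout, $\C$ is locally small, complete and cocomplete. As in \cite{Quillen}, the factorizations of a model structure need not be functorial. For a class $\I$ of morphisms, $\inj(\I)$ denotes the morphisms with the right lifting property against $\I$, and $\cof(\I)$ those with the left lifting property against $\inj(\I)$. We first recall the setting of \cite{GMSV}.

\begin{defn}\label{def:W}
Let $(\an,\nfib)$ be a weak factorization system, whose members we call \emph{anodyne extensions} and \emph{naive fibrations}. An object $X$ is \emph{naive fibrant} if $X\to1$ lies in $\nfib$. A \emph{naive fibrant replacement} of $X$ is an anodyne extension $\iota_X\colon X\to X'$ with $X'$ naive fibrant. A naive fibrant replacement of $f\colon X\to Y$ is a morphism $f'\colon X'\to Y'$ between such replacements with $f'\iota_X=\iota_Yf$; by lifting, one exists for any choice of $\iota_X$ and $\iota_Y$.

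Given a class $\Wf$ of morphisms between naive fibrant objects, we write $\W$ for the class of morphisms having a naive fibrant replacement in $\Wf$.
\end{defn}

\begin{notation}
Let $\I$ be a set of morphisms $i\colon D_i\to E_i$. A \emph{complex} under $X$ is a morphism $X\to B$ together with an expression as a transfinite composite of pushouts of members of $\I$, one at each step. The steps are its \emph{cells}. A cell $s$ has a type $i_s\in\I$ and a characteristic map $\chi_s\colon E_{i_s}\to B$.
\end{notation}

Our only size condition is the following.

\begin{defn}\label{def:tame}
Let $X$ and $K$ be objects. An \emph{operation} $\varphi$ over $X$ of sort $K$ consists of a small family $(i_k)_k$ in $\I$ and, for each object $Z$ under $X$, a partial function
\[ \varphi\colon\prod_k\C(E_{i_k},Z)\rightharpoonup\C(K,Z). \]
We require that if $\varphi(z)$ is defined and $g\colon Z\to Z'$ is a morphism under $X$, then $\varphi(gz)$ is defined and equals $g\varphi(z)$.

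The object $K$ is \emph{$\I$-tame} if for each $X$ there is a set of such operations with the following property. For every complex $X\to B$, every morphism $K\to B$ equals $\varphi((\chi_{s_k})_k)$ for some $\varphi$ in the set and some cells $s_k$ of types $i_k$.
\end{defn}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $\I$ be a set of morphisms in $\C$ whose domains are $\I$-tame. Let $(\an,\nfib)$ be a weak factorization system with $\nfib=\inj(\J)$ for a set $\J\subseteq\cof(\I)$, and let $\Wf$ be a class of morphisms between naive fibrant objects. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item There is a model structure on $\C$ whose cofibrations are $\cof(\I)$, whose fibrant objects are the naive fibrant objects, and whose fibrations and weak equivalences between fibrant objects are those in $\nfib$ and $\Wf$, respectively.
\item The following conditions hold:
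\begin{enumerate}[label=(\arabic*),ref=(\arabic*)]
\item\label{c1} $\inj(\I)\subseteq\W$,
\item\label{c2} $\Wf$ has 2-out-of-3,
\item\label{c3} anodyne extensions between naive fibrant objects lie in $\Wf$,
\item\label{c4} $\nfib\cap\Wf\subseteq\inj(\I)$.
\end{enumerate}
\end{enumerate}
In this case the class of weak equivalences is $\W$. If $\C$ is locally presentable, the model structure is combinatorial.
\end{theorem}

\begin{rem}
We do not assume that $\I$ or $\J$ permits the small object argument. That $(\cof(\I),\inj(\I))$ is a weak factorization system follows from tameness. So does the same statement for $\J$ when $\J$ consists of complexes; see Corollary~\ref{cor:wfs}.
\end{rem}

The proof takes up the rest of this section.

\subsection{Formal properties of the weak equivalences}

The next two results appear in \cite[\S2]{GMSV} under stronger hypotheses, and the second goes back to \cite[Lemma E.2.13]{Joyal} and \cite[Lemma 1.1]{Stanculescu}. We include proofs to show that neither presentability nor 2-out-of-6 is involved.

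\begin{lem}\label{lem:W}
Assume \ref{c2} and \ref{c3}. Then every naive fibrant replacement of a morphism in $\W$ lies in $\Wf$. Moreover, $\W$ has 2-out-of-3, contains $\an$, and agrees with $\Wf$ between naive fibrant objects.
\end{lem}

\begin{proof}
Let $f'\colon X'\to Y'$ and $f''\colon X''\to Y''$ be replacements of $f\colon X\to Y$. They induce a morphism from $P=X'\sqcup_XX''$ to $Q=Y'\sqcup_YY''$. Choose naive fibrant replacements $P\to\hat X$ and $\hat X\sqcup_PQ\to\hat Y$, and let $\hat f\colon\hat X\to\hat Y$ be the induced morphism. The four morphisms $X',X''\to\hat X$ and $Y',Y''\to\hat Y$ are anodyne, so they lie in $\Wf$. By \ref{c2}, each of $f'$ and $f''$ lies in $\Wf$ exactly when $\hat f$ does. This proves the first claim.

Composable morphisms have composable replacements, which gives 2-out-of-3. An anodyne extension has an identity as a replacement, and a morphism between naive fibrant objects is its own replacement.
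\end{proof}

\begin{prop}\label{prop:llp}
Assume \ref{c2}--\ref{c4}. A morphism $f\in\cof(\I)$ lies in $\W$ if and only if it lifts against all naive fibrations between naive fibrant objects. Hence $\cof(\I)\cap\W$ is closed under pushouts, transfinite composites and retracts.
\end{prop}

\begin{proof}
Write $f\colon X\to Y$, choose a replacement $\iota\colon Y\to Y'$, and factor $\iota f=qa$ with $a\in\an$ and $q\in\nfib$.

Suppose that $f\in\W$. Then $q\in\Wf$ by Lemma~\ref{lem:W}, so $q\in\inj(\I)$, and there is $s$ with $sf=a$ and $qs=\iota$. Consider a square $pu=vf$, where $p$ is a naive fibration between naive fibrant objects. Choose $v'$ with $v'\iota=v$, and then $d$ with $da=u$ and $pd=v'q$. The composite $ds$ is the required lift.

Conversely, if $f$ has the lifting property, then $\iota f$ lifts against $q$. So $\iota f$ is a retract of $a$ and is anodyne, and $f\in\W$ by Lemma~\ref{lem:W}.
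\end{proof}

\subsection{Presentations of cell complexes}

We will need to reorder and to identify cells, so we describe complexes in a way that does not mention an order. Fix an object $X$ and, for each $i\in\I$, a set $\Phi_i$ of operations over $X$ witnessing the tameness of $D_i$.

\begin{defn}
A \emph{presentation} is a set $S$ of \emph{cells}, each cell $s$ having a type $i_s\in\I$, an operation $\varphi_s\in\Phi_{i_s}$, and a family $(s_k)_k$ in $S$ of \emph{arguments}, of the types required by $\varphi_s$. A \emph{morphism} of presentations is a function preserving these data. A subset is \emph{closed} if it contains the arguments of its members; it is then a presentation.

A \emph{solution} of $S$ in an object $Z$ under $X$ is a family $z_s\colon E_{i_s}\to Z$ such that, for every $s$, the value $\varphi_s((z_{s_k})_k)$ is defined and equals $z_si_s$.
\end{defn}

Solutions pull back along morphisms of presentations.

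\begin{defn}
Let $A\subseteq S$ be closed. An \emph{ordering} of $S$ over $A$ is a well-order of $S\setminus A$ such that, for each $s\in S\setminus A$, the set
\[ S_{<s}=A\cup\{t\in S\setminus A: t<s\} \]
contains the arguments of $s$, and $\varphi_s((z_{s_k})_k)$ is defined for every solution $z$ of $S_{<s}$. We call $S$ \emph{cellular} if it has an ordering over $\emptyset$.
\end{defn}

Orderings can be concatenated, also transfinitely. In particular, a presentation ordered over a cellular one is cellular.

\begin{lem}\label{lem:pres}
\begin{enumerate}[label=(\roman*)]
\item A cellular presentation $S$ has a universal solution, in an object $|S|$ under $X$. If $S$ is ordered over a cellular $A$, then $|A|\to|S|$ is a complex with cells $S\setminus A$.
\item Let $h\colon S\to T$ be a morphism, and let $A\subseteq S$ and $B\subseteq T$ be closed and cellular. Suppose that $h(A)\subseteq B$ and that $h$ maps $S\setminus A$ bijectively onto $T\setminus B$. Then an ordering of $S$ over $A$ induces one of $T$ over $B$, and in that case $|B|\to|T|$ is a pushout of $|A|\to|S|$.
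\item If $A$ is cellular, every complex under $|A|$ has the form $|A|\to|S|$ for a presentation $S$ ordered over $A$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $|\emptyset|=X$, and we argue by induction along the ordering. Suppose that $|S_{<s}|$ exists, and let $a\colon D_{i_s}\to|S_{<s}|$ be the value of $\varphi_s$ at the universal solution. A solution of $S_{<s}\cup\{s\}$ in $Z$ is a morphism $g\colon|S_{<s}|\to Z$ under $X$ together with $z_s$ such that $z_si_s=ga$. The pushout of $i_s$ along $a$ therefore carries the universal one. At limit stages a solution is a compatible family of solutions, so we take the colimit.

(ii) Transport the well-order along $h$. Then $h(S_{<s})\subseteq T_{<h(s)}$, so solutions of the latter set pull back to $S_{<s}$, and we have an ordering. Extending a solution of $B$ to $T$ means solving the same equations as extending its pullback from $A$ to $S$. This is the universal property of the pushout.

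(iii) Each stage of the given complex is a complex under $X$. By tameness, the next attaching map is the value of an operation at earlier cells, which we take as the data of the next cell. The operation is defined at the universal solution, and hence at all solutions.
\end{proof}

Only part (iii) used that the sets $\Phi_i$ witness tameness.

\subsection{Terminal certificates}

Fix a class $\K$ of morphisms that is stable under pushout, and an infinite cardinal $\mu$. A \emph{short $\K$-map} is a complex that lies in $\K$ and has fewer than $\mu$ cells.

\begin{defn}
Let $A\subseteq S$ be closed and cellular. A \emph{blocking} of $S$ over $A$ is a partition of $S\setminus A$ into \emph{blocks}, each enumerated by an ordinal less than $\mu$, for which there exists an ordering of $S$ over $A$ such that
\begin{itemize}
\item each block $\beta$ is an interval, ordered by its enumeration, and
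\item $|S_{<\beta}|\to|S_{<\beta}\cup\beta|$ lies in $\K$, where $S_{<\beta}=S_{<s}$ for the first cell $s$ of $\beta$.
\end{itemize}
The ordering is not part of the structure.
\end{defn}

A blocking exhibits $|A|\to|S|$ as a transfinite composite of short $\K$-maps. By Lemma~\ref{lem:pres}(iii), every such composite starting at $|A|$ arises in this way. Blockings can be concatenated just as orderings can.

\begin{defn}
A \emph{certificate} for a morphism $f\colon X\to Y$ consists of a presentation $S$, a closed cellular subset $S_0$, a solution $y$ of $S_0$ in $Y$, a blocking of $S$ over $\emptyset$, and a blocking of $S$ over $S_0$. It is \emph{plain} if $S_0=S$.

A \emph{morphism} of certificates is a morphism of presentations $h\colon S\to T$ with $h^{-1}(T_0)=S_0$ that preserves the morphisms $y_s$ and, for both blockings, maps each block onto a block, respecting the enumerations.
\end{defn}

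A certificate gives a factorization $X\to|S_0|\to Y$ of $f$, and a morphism of certificates gives a morphism of factorizations. The next result replaces the usual cardinality argument.

\begin{prop}\label{prop:terminal}
The category of certificates for $f$ has a terminal object. So does the category of plain certificates.
\end{prop}

\begin{proof}
Give each cell $s$ of a certificate a \emph{label} recording
\begin{itemize}
\item $i_s$ and $\varphi_s$,
\item the length of its block in the first blocking, and its position there,
\item whether $s\in S_0$; if so, $y_s$; if not, the length of its block in the second blocking, and its position there.
\end{itemize}
The possible labels form a set $\Sigma$. The \emph{successors} of $s$ are its arguments and the members of its one or two blocks. They form a family indexed by a set $N_\sigma$ that depends only on the label $\sigma$ of $s$.

Call any set equipped with labels in $\Sigma$ and such families of successors a \emph{system}. Morphisms of certificates are exactly the maps of systems, that is, the functions preserving labels and successors. There is a terminal system $\Omega$. It is the set of $\Sigma$-labelled rooted trees of height at most $\omega$ in which the children of a vertex labelled $\sigma$ are indexed by $N_\sigma$. The unique map into $\Omega$ sends an element to its tree of iterated successors.

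Let $T\subseteq\Omega$ be the union of the images of all certificates. It is closed under successors, and it suffices to show that it is a certificate. Choose a well-ordered set of certificates $S^n$ whose maps $h_n\colon S^n\to T$ are jointly surjective.

The labels and successors make $T$ a presentation, with a subset $T_0$ and a family $y$. The subset is closed and $y$ is a solution, because the relevant conditions at $h_n(s)$ follow from those at $s$. If $(s_\xi)_\xi$ is a block of $S^n$, then the cells $h_n(s_\xi)$ are distinct, since their labels record different positions. Each of them has $(h_n(s_\xi))_\xi$ as its corresponding family of successors. Hence, for each of the two blockings, two images of blocks are disjoint or are equal as enumerated sets. We obtain partitions of $T$ and of $T\setminus T_0$.

It remains to find orderings of $T_0$ over $\emptyset$, of $T$ over $\emptyset$, and of $T$ over $T_0$. We treat them in this order by the same argument. In the first case we regard single cells as blocks and ignore $\K$. Choose the corresponding ordering in each $S^n$, and well-order all their blocks, first by $n$ and then by that ordering. Order the blocks in $T$ by their first preimages, and the cells of each block by position.

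Let $\beta$ be a block in $T$, with first preimage $\tilde\beta\subseteq S^n$, and assume inductively that we have an ordering of $T_{<\beta}$. Any block of $S^n$ before $\tilde\beta$ has an image whose first preimage precedes $\tilde\beta$. Thus $h_n(S^n_{<\tilde\beta})\subseteq T_{<\beta}$. It follows that $T_{<\beta}\cup\beta$ is closed, and Lemma~\ref{lem:pres}(ii) applies to
\[ h_n\colon S^n_{<\tilde\beta}\cup\tilde\beta\longrightarrow T_{<\beta}\cup\beta. \]
So the ordering continues through $\beta$, and $|T_{<\beta}|\to|T_{<\beta}\cup\beta|$ is a pushout of the corresponding morphism for $\tilde\beta$. In the second and third cases it therefore lies in $\K$.

For plain certificates, take the union of the images of the plain ones.
\end{proof}

As a first consequence we get a small object argument. For cowellpowered categories with bounded objects, compare \cite{AHRT}.

\begin{cor}\label{cor:soa}
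Every morphism factors as a transfinite composite of short $\K$-maps followed by a morphism with the right lifting property against all short $\K$-maps.
\end{cor}

\begin{proof}
Let $T$ be the terminal plain certificate for $f\colon X\to Y$. Given a lifting problem between a short $\K$-map and $|T|\to Y$, push it out to a short $\K$-map $|T|\to B$ over $Y$. By Lemma~\ref{lem:pres}(iii) we have $B=|T'|$ for a plain certificate $T'$ obtained from $T$ by adding at most one block. The morphism $T'\to T$ restricts to the identity of $T$, by terminality. It induces a retraction $B\to|T|$ over $Y$, which solves the lifting problem.
\end{proof}

\begin{cor}\label{cor:wfs}
Every morphism factors as a complex followed by a member of $\inj(\I)$. For every set $\J$ of complexes, in particular for $\J=\I$, the pair $(\cof(\J),\inj(\J))$ is a weak factorization system.
\end{cor}

\begin{proof}
Apply Corollary~\ref{cor:soa} to the class of pushouts of members of $\J$, with $\mu$ larger than the number of cells of each member.
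\end{proof}

\subsection{Factoring through a trivial cofibration}

Now assume \ref{c1}--\ref{c4}, and take $\K=\cof(\I)\cap\W$. By Corollary~\ref{cor:wfs}, any $k\in\K$ factors as a complex $k'$ followed by a member of $\inj(\I)$. Then $k$ is a retract of $k'$, and $k'\in\K$ by \ref{c1} and 2-out-of-3. Choose such a complex $j'$ for each $j\in\J$. For each $i\in\I$, also factor the codiagonal as
\[ E_i\sqcup_{D_i}E_i\longrightarrow\Cyl_i\xrightarrow{\ \pi_i\ }E_i, \]
a complex followed by a member of $\inj(\I)$. The first inclusion $c_i\colon E_i\to\Cyl_i$ is a complex whose first cell has type $i$ and attaching map $i$. It is a section of $\pi_i$, so it lies in $\K$.

Fix $\mu$ so large that all $j'$ and all $c_i$ are short. The second factor in Corollary~\ref{cor:soa} is then a naive fibration.

The following lemma is the key step. It absorbs the cells of a trivial cofibration, one at a time, into short blocks, in the manner of the elementary expansions of simple homotopy theory.

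\begin{lem}\label{lem:absorb}
Let $T$ be ordered over a cellular presentation $S$, and suppose that $|S|\to|T|$ lies in $\W$. Then there is a presentation $U\supseteq T$ with an ordering over $T$ and a blocking over $S$.
\end{lem}

\begin{proof}
List $T\setminus S$ in order as $(t_\alpha)_{\alpha<\gamma}$, put $T^\alpha=S\cup\{t_\xi:\xi<\alpha\}$, and choose a naive fibrant replacement $\iota\colon|T|\to F$. We construct a continuous chain of presentations $(U^\alpha)_{\alpha\le\gamma}$ with $U^\alpha\cap T=T^\alpha$, blockings of $U^{\alpha+1}$ over $U^\alpha$, and compatible morphisms $|U^\alpha|\to F$ that agree with $\iota$ on $|T^\alpha|$. Cells of $T$ keep their operations and arguments, and all other cells are chosen outside $T$. Start with $U^0=S$, and take unions at limits.

Suppose that $U^\alpha$ is given. By Corollary~\ref{cor:soa} and Lemma~\ref{lem:pres}(iii), the morphism $|U^\alpha|\to F$ extends to a naive fibration $u\colon|U'|\to F$, where $U'$ has a blocking over $U^\alpha$. Both $|S|\to|U'|$ and $|S|\to F$ lie in $\W$. Hence $u\in\Wf$, and $u\in\inj(\I)$ by \ref{c4}.

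Write $t=t_\alpha$ and $i=i_t$. Since $T^\alpha\subseteq U'$, the operation $\varphi_t$ is defined at the universal solution of $U'$. Its value $a\colon D_i\to|U'|$ satisfies $ua=\iota\chi_ti$, by naturality. So there is a morphism
\[ e\colon E_i\to|U'|\qquad\text{with}\qquad ei=a,\quad ue=\iota\chi_t. \]
The pushout $|U'|\to P$ of $c_i$ along $e$ is a short $\K$-map. Its first cell has type $i$ and is attached along $ei=a$, so its first step is $|U'|\to|U'\cup\{t\}|$. Presenting the remaining cells by Lemma~\ref{lem:pres}(iii), we get $P=|U^{\alpha+1}|$, where $U^{\alpha+1}\setminus U'$ is a single block beginning with $t$. The morphisms $u$ and $\iota\chi_t\pi_i$ induce $P\to F$, whose value on the cell $t$ is $\iota\chi_t$. This completes the inductive step.

Put $U=U^\gamma$, with the concatenated blocking over $S$. Restrict a corresponding ordering to $U\setminus T$. For $s\in U\setminus T$, the new set of predecessors is the union of the old one with $T$, so this is an ordering over $T$.
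\end{proof}

\begin{rem}
The morphism $e$ and the attaching maps of members of $\J$ serve only to show that certain blocks lie in $\K$. They are not recorded in a certificate. This is why nothing is required of the codomains of $\I$ or of the domains of $\J$.
\end{rem}

\begin{lem}\label{lem:double}
Under the hypotheses of Lemma~\ref{lem:absorb}, there is a presentation $V\supseteq T$ with a blocking over $S$ and a blocking over $T$.
\end{lem}

\begin{proof}
Put $S^0=S$ and $S^1=T$. Applying Lemma~\ref{lem:absorb} to $S^n\subseteq S^{n+1}$ gives $S^{n+2}$, with an ordering over $S^{n+1}$ and a blocking over $S^n$. By 2-out-of-3, $|S^{n+1}|\to|S^{n+2}|$ lies in $\W$, so the process continues. Let $V=\bigcup_nS^n$. Concatenating the blockings for even $n$ gives one over $S$, and for odd $n$ one over $T$.
\end{proof}

\begin{prop}\label{prop:factor}
Every morphism $f\colon X\to Y$ factors as a member of $\K$ followed by a member of $\inj(\K)$.
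\end{prop}

\begin{proof}
Let $T$ be the terminal certificate for $f$, and consider $X\to|T_0|\to Y$. The first morphism is a complex. It lies in $\W$, since the two blockings show that $X\to|T|$ and $|T_0|\to|T|$ do.

For the second morphism, it suffices to solve lifting problems against complexes in $\K$. Push such a problem out to a complex $|T_0|\to B$ in $\K$ over $Y$; we need a retraction over $Y$. Write $B=|T_0'|$, with $T_0'$ ordered over $T_0$ and $T_0'\cap T=T_0$. The morphism $B\to Y$ gives a solution of $T_0'$ extending $y$.

Put $T'=T\cup T_0'$. By Lemma~\ref{lem:pres}(ii), $T'$ is ordered over $T$ and $|T|\to|T'|$ lies in $\K$. The same lemma, applied to each block, shows that the blocking of $T$ over $T_0$ is also a blocking of $T'$ over $T_0'$. Lemma~\ref{lem:double} gives $V\supseteq T'$ with blockings over $T$ and over $T'$. Concatenate blockings along
\[ \emptyset\subseteq T\subseteq V\qquad\text{and}\qquad T_0'\subseteq T'\subseteq V. \]
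This makes $V$ a certificate with $V_0=T_0'$, and the inclusion $T\to V$ a morphism of certificates. By terminality the inclusion has a retraction, which induces the required retraction $|T_0'|\to|T_0|$ over $Y$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (b), and put $\fib=\inj(\K)$. The pair $(\cof(\I),\inj(\I))$ is a weak factorization system by Corollary~\ref{cor:wfs}, and so is $(\K,\fib)$ by Propositions~\ref{prop:llp} and~\ref{prop:factor}. Condition \ref{c1} gives $\inj(\I)\subseteq\fib\cap\W$. Conversely, factor $p\in\fib\cap\W$ as $qk$ with $k\in\cof(\I)$ and $q\in\inj(\I)$. Then $k\in\K$, so $p$ is a retract of $q$ and lies in $\inj(\I)$. As $\W$ has 2-out-of-3, we have a model structure; closure of $\W$ under retracts is automatic \cite[Proposition 7.8]{JT}.

Since $\an\subseteq\K$, every fibration is a naive fibration. Proposition~\ref{prop:llp} gives the converse between naive fibrant objects. This identifies the fibrant objects and the fibrations between them, and Lemma~\ref{lem:W} identifies the weak equivalences between them.

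Assume (a). In any model category, a cofibration that lifts against the fibrations between fibrant objects is trivial \cite[Lemma E.2.13]{Joyal}. So anodyne extensions are weak equivalences, and by 2-out-of-3 the class of weak equivalences is $\W$. Conditions \ref{c1}--\ref{c4} follow.

Finally, let $\C$ be locally presentable. The small object argument makes the morphism $q$ in the proof of Proposition~\ref{prop:llp} an accessible functor of an arbitrary morphism $f$, and $f\in\W$ if and only if $q\in\inj(\I)$. Being a small-injectivity class in the arrow category, $\inj(\I)$ is accessible and accessibly embedded, and hence so is its preimage $\W$ \cite[4.7 and 2.50]{AR}. By Smith's theorem \cite[Theorem 1.7]{Beke}, the model structure is combinatorial.
\end{proof}

\section{Transfer along an adjunction}

Let $\M$ be a cofibrantly generated model category, with generating cofibrations $\I_\M$, fibrations $\fib_\M$ and weak equivalences $\W_\M$. Let $R\colon\C\to\M$ have a left adjoint $L$. Put $\I=L\I_\M$, and assume that the domains of $\I$ are $\I$-tame.

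Each generating trivial cofibration of $\M$ is a retract of a relative $\I_\M$-cell complex that is a weak equivalence. We may therefore choose a generating set $\J_\M$ consisting of such complexes. Then $\J=L\J_\M$ consists of complexes, and Corollary~\ref{cor:wfs} gives a weak factorization system $(\an,\nfib)$ with $\nfib=R^{-1}(\fib_\M)$. Let $\Wf$ be the restriction of $R^{-1}(\W_\M)$ to naive fibrant objects, and define $\W$ as before.

\begin{defn}
Following \cite{GMSV}, a model structure on $\C$ is \emph{fibrantly-transferred} if $R$ preserves and reflects trivial fibrations and fibrant objects, as well as fibrations and weak equivalences between fibrant objects.
\end{defn}

\begin{theorem}\label{thm:transfer}
In this setting, the fibrantly-transferred model structure exists if and only if
\begin{enumerate}[label=(\arabic*)]
\item $R^{-1}(\fib_\M\cap\W_\M)\subseteq\W$, and
\item whenever $RX$ is fibrant, the diagonal factors as $X\xrightarrow{w}PX\xrightarrow{p}X\times X$ with $Rw\in\W_\M$ and $Rp\in\fib_\M$.
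\end{enumerate}
\end{theorem}

\begin{proof}
Since $\inj(\I)=R^{-1}(\fib_\M\cap\W_\M)$, the model structure in question is that of Theorem~\ref{thm:main}(a). Conditions \ref{c2} and \ref{c4} of that theorem hold by construction, and its condition \ref{c1} is the first condition above. It remains to see that its condition \ref{c3} is equivalent to the existence of path objects. We repeat the argument of \cite[\S2.5]{GMSV}.

Given \ref{c3}, the $(\an,\nfib)$-factorization of the diagonal is a path object. Conversely, let $a\colon X\to Y$ be an anodyne extension between naive fibrant objects. It has a retraction $r$. Lifting $a$ against $p\colon PY\to Y\times Y$ gives $g\colon Y\to PY$ with $ga=wa$ and $pg=(\id,ar)$. Both components of $p$ lie in $\Wf$, so $g$ does, and then so does $ar$. As $ra=\id$, the 2-out-of-6 property of $\W_\M$ gives $a\in\Wf$.
\end{proof}

\section{Examples of tame objects}\label{sec:tame}

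We now verify tameness in the settings announced in the introduction. Fix any set $\I$ of morphisms of $\C$.

\subsection{Compact and finite objects}

These two cases require nothing of the category $\C$. Call $K$ \emph{compact} if for each $X$ there is a cardinal $\kappa$ with the following property: every morphism from $K$ to a complex $B$ under $X$ factors as $K\to B'\to B$, where $B'$ is a complex with fewer than $\kappa$ cells, and $B'\to B$ is a morphism under $X$ sending cells to cells of the same type. This includes the objects that are compact relative to $\I$ in the sense of \cite[Definition 10.8.1]{Hirschhorn}.

\begin{prop}\label{prop:compact}
Compact objects are $\I$-tame.
\end{prop}

\begin{proof}
Up to isomorphism, there is only a set of complexes $B'$ under $X$ with fewer than $\kappa$ cells. Each $b\colon K\to B'$ gives an operation with one argument for each cell of $B'$. It is defined at $(z_s)_s$ if some $g\colon B'\to Z$ under $X$ satisfies $g\chi_s=z_s$ for all $s$. Such a $g$ is unique, and the value is $gb$.
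\end{proof}

Call $K$ \emph{finite} if every morphism from $K$ to the colimit of a continuous chain of relative $\I$-cell complexes, indexed by a limit ordinal, factors through a member of the chain. This holds for the objects that are finite relative to $\I$-cell in the sense of \cite[\S2.1]{Hovey}.

\begin{prop}\label{prop:finite}
If all domains of $\I$ are finite, then they are $\I$-tame.
\end{prop}

\begin{proof}
Form presentations with the operations that the preceding proof associates to complexes with finitely many cells. Call a cellular presentation $S$ \emph{finitary} if the arguments of each cell $s$ form a finite closed subset, at all of whose solutions $\varphi_s$ is defined. For closed subsets $T'\subseteq T$ of such an $S$, an ordering of $S$ restricts to an ordering of $T$ over $T'$. So $|T'|\to|T|$ is a complex, by Lemma~\ref{lem:pres}(i).

An infinite closed subset is the union of a continuous chain of closed subsets of smaller cardinality. By induction on cardinality, every morphism from a finite object to $|S|$ therefore factors through $|T|$ for a finite closed $T$.

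Applying this to each attaching map in turn shows that every complex under $X$ has a finitary presentation. Hence the domains of $\I$ are compact, with $\kappa=\omega$.
\end{proof}

For instance, if the domains of $\I_\M$ are finitely presentable and $R$ preserves colimits of chains, then Theorem~\ref{thm:transfer} applies to any complete and cocomplete $\C$.

\subsection{Bounded objects}

In the last case, nothing is required of $\I$. Suppose that $\C$ has an orthogonal factorization system whose left class consists of epimorphisms, called \emph{quotients}, and whose right class consists of monomorphisms, called \emph{subobjects}. Suppose also that each object has only a set of quotients up to isomorphism. An object $B$ is the \emph{union} of subobjects $B_t$ if $\coprod_tB_t\to B$ is a quotient. Following Freyd--Kelly \cite{FK}, an object $K$ is \emph{bounded} if, for some regular $\kappa$, every morphism from $K$ to a $\kappa$-directed union factors through one of its members.

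\begin{prop}\label{prop:bounded}
Bounded objects are $\I$-tame.
\end{prop}

\begin{proof}
Let $X\to B$ be a complex. If $X\sqcup\coprod_sE_{i_s}\to B$ factors through a monomorphism, then so does $\id_B$, by induction on the cells. This morphism is therefore a quotient. It follows that $B$ is the $\kappa$-directed union of the images of the morphisms $X\sqcup\coprod_{s\in T}E_{i_s}\to B$, where $T$ ranges over the sets of fewer than $\kappa$ cells. Every $K\to B$ factors through one of these images.

It thus suffices to take one operation for each family $(i_k)_k$ of length less than $\kappa$, each quotient $e\colon X\sqcup\coprod_kE_{i_k}\to Q$, and each $b\colon K\to Q$. It is defined at $z$ when the induced morphism to $Z$ has the form $ge$, and its value is $gb$.
\end{proof}

\begin{ex}
Every object of a locally presentable category is bounded for strong epimorphisms and monomorphisms \cite{FK}. So Theorem~\ref{thm:main} contains \cite[Theorem 2.8]{GMSV}.

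In topological spaces, take surjections and subspace inclusions. Every space $K$ is bounded, as any regular $\kappa$ above its cardinality works. The same argument applies to compactly generated weak Hausdorff spaces and, levelwise, to sequential, symmetric and orthogonal spectra of these. In all these categories, Theorems~\ref{thm:main} and~\ref{thm:transfer} apply to every set $\I$. Many further examples can be found in \cite{LWP}.
\end{ex}

\section{On the remaining hypotheses}\label{sec:limits}

\subsection{The condition on trivial fibrations}

Condition \ref{c1} is the only one of the four that mentions non-fibrant objects. It does not follow from the others together with its restriction to naive fibrant objects. The following is a version of Barton's example, recorded in \cite[Example 5.4]{Henry}.

\begin{ex}
Let $\C$ be the lattice $\{0,a,b,1\}$ with $a$ and $b$ incomparable. Take $\I=\{0\to a,\ b\to1\}$ and $\J=\{b\to1\}$. The naive fibrant objects are $0$, $a$ and $1$, and the non-identity members of $\inj(\I)$ are $a\to1$ and $0\to b$. Let $\Wf$ consist of the identities and $a\to1$. Then \ref{c2}--\ref{c4} hold, but the replacement $0\to1$ of $0\to b$ is not in $\Wf$.
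\end{ex}

\subsection{Arbitrary weak factorization systems}

Conditions \ref{c1}--\ref{c4} make sense for any two nested weak factorization systems, and one might hope that no size condition is needed. This is false. The obstruction is that a reflective subcategory need not come from a factorization system, a phenomenon studied in \cite{CHK}.

\begin{prop}
There are a complete and cocomplete abelian category, two nested orthogonal factorization systems on it, and a class $\Wf$, for which \ref{c1}--\ref{c4} hold but the model structure does not exist.
\end{prop}

\begin{proof}
Let $\Lambda$ be the ordered class
\[ b_0<b_1<\dots<b_\alpha<\dots<a_\alpha<\dots<a_1<a_0, \]
where $\alpha$ ranges over all ordinals. Let $\C$ consist of the functors $M\colon\Lambda\to\mathrm{Ab}$ that invert all arrows of $[b_\gamma,a_\gamma]$ for some $\gamma$. Any set of such functors, and the morphisms between them, are determined on a small subposet. So $\C$ is locally small and abelian, with pointwise limits and colimits.

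Define a subobject $tM\subseteq M$, natural in $M$, by
\[ (tM)(a_\beta)=M(a_\beta),\qquad (tM)(b_\beta)=\sum_{\alpha<\beta}\operatorname{im}\bigl(M(b_\alpha)\to M(b_\beta)\bigr). \]
It lies in $\C$, as it agrees with $M$ on $[b_{\gamma+1},a_0]$. Moreover $t(M/N)=(tM+N)/N$.

Let $\an$ consist of the epimorphisms $M\to M'$ with kernel contained in $tM$, and $\nfib$ of the morphisms $M\to M'$ that are monic on $tM$. By naturality of $t$, these classes are orthogonal and closed under retracts. A morphism $f$ out of $M$ factors as required through $M/(\ker f\cap tM)$. The naive fibrant objects are those with $tM=0$, and $M/tM$ is the replacement of $M$. Take all morphisms as cofibrations and the isomorphisms as trivial fibrations, and let $\Wf$ be the isomorphisms between naive fibrant objects. Conditions \ref{c1}--\ref{c4} are immediate.

Suppose that the model structure exists. Its weak equivalences are $\W$, as in the proof of Theorem~\ref{thm:main}. Let $Y$ be constant at $\mathbb{Z}$, and factor $0\to Y$ as a weak equivalence $0\to T$ followed by a fibration. Then $T=tT$, so $T(b_\beta)=0$ for all $\beta$ by induction. Hence $T(a_\gamma)=0$ for some $\gamma$. Let $P\subseteq Y$ be $\mathbb{Z}$ on $[a_\gamma,a_0]$ and zero elsewhere. Since $tP=P$, the morphism $0\to P$ is a trivial cofibration, so $P\to Y$ factors through $T$. Evaluating at $a_\gamma$ gives a contradiction.
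\end{proof}

\subsection{What is not settled}

Proposition~\ref{prop:finite} uses smallness with respect to chains of all limit lengths. We have not decided whether Theorem~\ref{thm:main} holds when the domains of $\I$ are small only with respect to chains of large cofinality, as in the most general form of the small object argument. Outside the locally presentable case, we also do not claim that the resulting model structure is cofibrantly generated or has functorial factorizations.

\end{document}
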